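\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{noitemsep}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\ord}[1]{\underline{#1}}
\newcommand{\cp}{\mathbin{\fatsemi}}
\newcommand{\tp}{^\dagger}
\newcommand{\id}{\mathrm{id}}
\newcommand{\true}{\mathtt{true}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\frc}{\mathsf{FRg}}
\newcommand{\frb}{\mathbb{F}\mathsf{Rg}}
\newcommand{\rel}{\mathbb{R}\mathsf{el}}
\newcommand{\poset}{\mathbb{P}\mathsf{oset}}
\newcommand{\smset}{\mathsf{Set}}
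\newcommand{\rgcat}{\mathsf{RgCat}}
\newcommand{\rgcalc}{\mathsf{RgCalc}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\sub}{\mathsf{Sub}}
\newcommand{\syn}{\mathbf{syn}}
\newcommand{\prd}{\mathbf{prd}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\Prod}[1]{\ulcorner #1\urcorner}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\ob}{Ob}
\DeclareMathOperator{\supp}{Supp}

\begin{document}

\title{Regular Calculi and Their Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fong and Spivak present regular theories as \emph{regular calculi}, and their main theorem says that regular categories are essentially reflective among these. We give a short, self-contained proof. Instead of verifying by formal deduction that the syntactic category is regular, we first build enough set-valued models to detect entailment. The syntactic category then consists of definable sets and functions, and it inherits its limits and images from sets. The same argument, applied to two other models, gives the universal property and the counit equivalence. We also show that the adjunction must be understood up to isomorphism, since no strict left adjoint exists.

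\smallskip
Keywords: regular logic, regular calculus, syntactic category, completeness
\end{abstract}

\section{Introduction}

A formula is \emph{regular} if it is built from atomic formulas and equations using only $\true$, $\wedge$, and $\exists$. This is enough language to describe pullbacks and images. If $R$ and $S$ are the graphs of functions $X\to Z$ and $Y\to Z$, then their pullback and the image of the first are
\[
\{(x,y)\mid\exists z.\,R(x,z)\wedge S(y,z)\}
\qquad\text{and}\qquad
\{z\mid\exists x.\,R(x,z)\}.
\]
So in any structure, the sets and functions definable by regular formulas form a regular category, simply because $\smset$ is one. Our goal is to deduce the main theorem of Fong and Spivak's \emph{Graphical regular logic} \cite{FS18} from this observation.

That theorem concerns an algebraic presentation of regular theories. For a set $\T$ of types, let $\frc(\T)$ be the regular category of $\T$-typed contexts, and let $\frb(\T)$ be its po-category of relations, whose morphisms Fong and Spivak draw as wiring diagrams. A function $F\colon\T\to\T'$ induces a relabeling functor $\overline F$ on each. We recall these constructions below.

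\begin{definition}[Fong--Spivak]\label{def.calc}
A \emph{regular calculus} $P$ consists of a set $\T$ and a lax symmetric monoidal po-functor $P\colon\frb(\T)\to\poset$ whose laxators
\[
\rho\colon 1\to P(0)\qquad\text{and}\qquad\rho\colon P(\Gamma)\times P(\Delta)\to P(\Gamma\oplus\Delta)
\]
have left adjoints. A \emph{morphism} $F\colon P\to P'$ consists of a function $F\colon\T\to\T'$ and a monoidal natural transformation $F^\sharp\colon P\Rightarrow\overline F\cp P'$. The resulting category is $\rgcalc$.
\end{definition}

A regular category $\cat R$ has a regular calculus $\prd(\cat R)$, whose types are the objects of $\cat R$ and whose predicates are subobjects. A morphism $P\to\prd(\cat R)$ is an interpretation of $P$ in $\cat R$, and with the usual homomorphisms these form a category $\rgcalc(P,\prd(\cat R))$. In the other direction, $P$ has a \emph{syntactic category} $\syn(P)$ of predicates and functional relations. Here is what we prove.

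\begin{theorem}\label{thm.main}
The syntactic category of a regular calculus is regular, and the two constructions are functors $\syn\colon\rgcalc\to\rgcat$ and $\prd\colon\rgcat\to\rgcalc$. There are morphisms $\eta_P\colon P\to\prd(\syn(P))$, natural in $P$, and the following hold.
\begin{enumerate}[label=(\alph*)]
\item The functor $\prd$ is fully faithful.
\item For all $P$ and $\cat R$, the functor
\[
\Phi\colon\rgcat(\syn(P),\cat R)\longrightarrow\rgcalc(P,\prd(\cat R)),
\qquad H\longmapsto\eta_P\cp\prd(H),
\]
is an equivalence of categories and is surjective on objects.
\item The counit $\epsilon\colon\syn(\prd(\cat R))\to\cat R$, meaning any regular functor with $\Phi(\epsilon)=\id$, is an equivalence.
\end{enumerate}
\end{theorem}

Parts (a) and (c) are as in \cite[Theorems 1.2 and 8.5]{FS18}. Part (b) is the adjunction $\syn\dashv\prd$: every morphism $P\to\prd(\cat R)$ factors on the nose through $\eta_P$, by a regular functor that is unique up to a unique compatible isomorphism. In \cite{FS18} the adjunction is stated between 1-categories, which would require uniqueness up to equality. Read that way it is false, however $\syn$ is defined (Proposition~\ref{prop.strict}). Part (b) gives a biadjunction, and it gives an ordinary adjunction once isomorphic morphisms are identified (Corollary~\ref{cor.biadj}).

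Call a model of $P$ \emph{conservative} if it satisfies only those entailments that hold in $P$. The proof rests on one fact, Proposition~\ref{prop.definable}: \emph{a conservative model identifies $\syn(P)$ with its regular category of definable arrows.} We use it three times.
\begin{enumerate}
\item For a conservative model $M_0$ in a power of $\smset$, it shows that $\syn(P)$ is a regular category.
\item For any model $M$, the pair $\pair{M,M_0}$ is conservative, so $M$ extends to a regular functor on $\syn(P)$.
\item The tautological model of $\prd(\cat R)$ in $\cat R$ is conservative and all its arrows are definable, so the counit is an equivalence.
\end{enumerate}
All calculation inside $P$ is confined to two short lemmas, \ref{lem.laws} and \ref{lem.covers}. We need no graphical calculus, adjoint monoids, allegories, or cartesian bicategories. Even the associativity of composition in $\syn(P)$ is inherited from sets.

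\subsection*{Related work}

Fong and Spivak develop a string diagram calculus and derive in it, one at a time, the category axioms, finite limits, and images of $\syn(P)$ \cite[Sections 5--7]{FS18}. Their sequel with clingman allows more general categories of contexts and states the result as a 2-dimensional adjunction \cite{cFS21}. We keep the original definition.

The closest result outside that series is due to Maietti, Pasquali, and Rosolini: the regular completion of an elementary existential doctrine is left biadjoint to the subobject construction \cite[Theorem 3.3]{MPR17}; see also \cite{MT23}. That route first completes the doctrine with comprehensions and then takes the maps in a bicategory of relations, as in \cite{MR15,Kel91}. Hosseini, Shir Ali Nasab, Tholen, and Yeganeh treat arbitrary stable factorization systems by way of tabular allegories \cite{HSTY21}. In these approaches one establishes an abstract calculus of relations and then proves that its maps form a regular category, as in \cite{CW87,FrS90,FS19}. Our proof needs neither step. From the literature on doctrines we borrow the category of elements and its graph functor; see \cite{MT23}.

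The other ingredients are also classical. Our construction of models is Henkin's method of adding witnesses \cite{Hen49}, in the form of a directed system of covers familiar from Deligne's theorem \cite{SGA4} and Barr's embedding theorem \cite{Bar71}. Henkin theorems for doctrines with more connectives appear in \cite{Guf23,AG26}, and our covers generate the existential topology of \cite{Wri23}. Model theorists routinely view a syntactic category as a category of definable sets; see for example \cite{Cha26}. Texts on categorical logic build the syntactic category by deduction and derive completeness afterwards \cite{But98,Joh02}. Our contribution is to take these steps in the opposite order, and to get regularity, the universal property, and the counit from a single proposition.

\subsection*{Outline}

Sections~\ref{sec.background} and~\ref{sec.calculi} recall the definitions and extract the rules that a regular calculus obeys. Section~\ref{sec.models} constructs a conservative model. Section~\ref{sec.syn} uses it to describe the syntactic category, and Section~\ref{sec.main} proves Theorem~\ref{thm.main}.

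\subsection*{Notation}

We follow the notation of \cite{FS18}.
\begin{itemize}
\item The composite $f\cp g$ means $f$ followed by $g$, and $\ord n=\{1,\dots,n\}$.
\item Projections from a product are $\pi_i$ and $\pi_{ij}$, the diagonal is $\delta$, and the arrow to a terminal object is $!$.
\item A \emph{po-category} or \emph{po-functor} is one enriched in posets. In a po-category, $x\dashv y$ means $\id\leq x\cp y$ and $y\cp x\leq\id$. The monoidal structure on $\poset$ is cartesian.
\item Elements of $P(\Gamma)$ are \emph{predicates}, and their order is written $\vdash$.
\end{itemize}

\section{Background on regular categories and relations}\label{sec.background}

Up to Lemma~\ref{lem.graphs}, this section lists the textbook facts that we assume; see \cite[Chapter 2]{Bor94} and \cite[A1.3, A3.1]{Joh02}.

A category is \emph{regular} if it has finite limits and coequalizers of kernel pairs, and its regular epis are stable under pullback. A functor is \emph{regular} if it preserves finite limits and regular epis. We write $\rgcat$ for the category of small regular categories, and regard $\rgcat(\cat R,\cat R')$ as a category whose arrows are the natural transformations.

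In a regular category each arrow factors, uniquely up to isomorphism, as a regular epi followed by a mono, its \emph{image}. A mono through which a regular epi factors is invertible. The image of $r\to1$ is the \emph{support} $\supp(r)$. The subobjects of $r$ form a meet-semilattice $\sub(r)$, and each arrow $f$ gives adjoint maps $f_!\dashv f^*$ by image and pullback.

A \emph{relation} from $r$ to $s$ is a subobject of $r\times s$. Relations compose by taking a pullback and then an image. They form a symmetric monoidal po-category $\rel_{\cat R}$, and regular functors induce strong monoidal po-functors between these. We embed $\cat R$ in $\rel_{\cat R}$ by identifying arrows with their graphs, and we write $x\tp$ for the transpose of a relation $x$. A relation with legs $g$ and $f$ equals $g\tp\cp f$. Moreover,
\begin{equation}\label{eq.rel}
f\dashv f\tp,\qquad f\cp g\tp=p\tp\cp q,\qquad e\tp\cp e=\id
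\end{equation}
for every arrow $f$, every pullback square $p\cp f=q\cp g$, and every regular epi $e$. The converse to the first of these is also standard, but we include a proof.

\begin{lemma}\label{lem.graphs}
Every left adjoint in $\rel_{\cat R}$ is the graph of an arrow.
\end{lemma}
\begin{proof}
Let $x\dashv y$, where $x$ has legs $g\colon x\to r$ and $f\colon x\to s$. We must show that $g$ is invertible. Write $x(a,b)$ when $\pair{a,b}$ factors through $x$. Since $\id\leq x\cp y$, there are a regular epi $e\colon z\to r$ and an arrow $b\colon z\to s$ with $x(e,b)$ and $y(b,e)$. Thus $e$ factors through $g$, and it suffices to show that $g$ is monic. Suppose $u\cp g=v\cp g=a$. After precomposing with a pullback of $e$, we may assume $a=k\cp e$. Then $y(k\cp b,a)$ and $x(a,u\cp f)$, so $y\cp x\leq\id$ gives $u\cp f=k\cp b$. Likewise $v\cp f=k\cp b$, and hence $u=v$.
\end{proof}

\section{Contexts and regular calculi}\label{sec.calculi}

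We now spell out Definition~\ref{def.calc} and the functor $\prd$. The constructions in this section are those of \cite[Section 4]{FS18}.

\subsection{The regular category of contexts}

\begin{definition}
A \emph{context} is a triple $\Gamma=(n,S,\tau)$ consisting of a set $\ord n$ of \emph{variables}, a finite \emph{support} $S\subseteq\T$, and a typing $\tau\colon\ord n\to S$. An arrow $(n,S,\tau)\to(n',S',\tau')$ can exist only if $S'\subseteq S$, and it is then a type-preserving function $\ord{n'}\to\ord n$. This defines the category $\frc(\T)$.
\end{definition}

The empty context $0$ is terminal. Products $\Gamma\oplus\Delta$ and pullbacks are formed by taking sums and pushouts of variables, and unions of supports. The kernel pair of an arrow $(n,S,\tau)\to(n',S',\tau')$ has a coequalizer: its variables are the image of $\ord{n'}$ in $\ord n$, and its support is $S$. So the regular epis are the arrows that are injective on variables and have $S=S'$, and these are stable under pullback. Thus $\frc(\T)$ is regular, and we put $\frb(\T)\coloneqq\rel_{\frc(\T)}$. A function $F\colon\T\to\T'$ gives the strict monoidal regular functor $\overline F(n,S,\tau)\coloneqq(n,F(S),\tau\cp F)$.

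Write $\pair t$ for the context with one variable and support $\{t\}$. The variables of $\Gamma$ determine its \emph{coordinates} $\Gamma\to\pair{\tau(i)}$. Given a regular category $\cat R$ and a function $F\colon\T\to\ob\cat R$, put
\[
\Prod\Gamma_F\coloneqq\prod_{i\in\ord n}F\tau(i)\times\prod_{s\in S}\supp(Fs).
\]

\begin{lemma}\label{lem.contexts}
This defines a regular functor $\Prod-_F\colon\frc(\T)\to\cat R$. Any regular functor $K$ with $K\pair t=Ft$ for all $t$ is isomorphic to it, by a unique isomorphism that respects coordinates.
\end{lemma}
\begin{proof}
An arrow $z\to\Prod\Gamma_F$ is a family of arrows $z\to F\tau(i)$, subject to the condition that $z\to1$ factor through $\supp(Fs)$ for all $s\in S$. Reindexing families makes $\Prod-_F$ a functor, and this description shows that it preserves $0$ and pullbacks. Up to isomorphism, a regular epi of contexts is a composite of projections $\Gamma\oplus\pair s\to\Gamma$ with $s\in S$. Each of these is sent to a pullback of the regular epi $Fs\to\supp(Fs)$.

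For the second claim, $\Gamma$ is the product of the $\pair{\tau(i)}$ and the $\supp\pair s$, and $K$ preserves products and supports. The resulting isomorphism is natural and unique because the coordinates of $\Prod\Gamma_F$ are jointly monic.
\end{proof}

We use these isomorphisms without comment to identify posets of subobjects.

\subsection{The rules of a regular calculus}

Let $P$ be a regular calculus. For an arrow $f$ of contexts, put $f_!\coloneqq P(f)$ and $f^*\coloneqq P(f\tp)$. Applying $P$ to \eqref{eq.rel} gives, under the same hypotheses,
\begin{equation}\label{eq.bc}
f_!\dashv f^*,\qquad g^*f_!=q_!p^*,\qquad e_!e^*=\id.
\end{equation}

\begin{lemma}\label{lem.laws}
Each $P(\Gamma)$ has a top element $\true$ and binary meets, these are preserved by each $f^*$, and
\[
\rho(\varphi,\psi)=\pi_1^*\varphi\wedge\pi_2^*\psi,
\qquad\qquad
f_!(\varphi\wedge f^*\psi)=f_!\varphi\wedge\psi.
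\]
Maps $F^\sharp\colon P(\Gamma)\to P'(\overline F\Gamma)$ form a morphism of regular calculi if and only if they preserve the \emph{four operations} $\true$, $\wedge$, $f^*$, and $f_!$.
\end{lemma}
\begin{proof}
The maps $\rho$ and $f^*$ are right adjoints, so they preserve all meets that exist. Hence the nullary laxator picks out a top element of $P(0)$, and $!^*$ carries it to a top element of $P(\Gamma)$. Naturality and unitality of $\rho$ now give $\rho(\varphi,\true)=\pi_1^*\varphi$ and $\rho(\true,\psi)=\pi_2^*\psi$. Since $(\varphi,\psi)$ is the meet of $(\varphi,\true)$ and $(\true,\psi)$, the first formula follows. Applying $\delta^*$ to it shows that $\varphi\wedge\psi$ exists and equals $\delta^*\rho(\varphi,\psi)$.

The pullback of $f\oplus\id$ and $\delta$ has legs $\pair{\id,f}$ and $f$. So naturality of $\rho$ and \eqref{eq.bc} give
\[
f_!\varphi\wedge\psi=\delta^*(f\oplus\id)_!\,\rho(\varphi,\psi)=f_!\pair{\id,f}^*\rho(\varphi,\psi)=f_!(\varphi\wedge f^*\psi).
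\]

Every relation has the form $g\tp\cp f$, so $F^\sharp$ is natural exactly when it commutes with all $f^*$ and $f_!$. It is then monoidal exactly when it preserves $\true$ and $\wedge$, since we have expressed these and the laxators in terms of each other.
\end{proof}

\subsection{The predicates functor}

For a small regular category $\cat R$, the calculus $\prd(\cat R)$ has types $\ob\cat R$ and is the composite
\[
\frb(\ob\cat R)\xrightarrow{\ \Prod-_{\id}\ }\rel_{\cat R}\xrightarrow{\ \rel_{\cat R}(1,-)\ }\poset,
\qquad\Gamma\longmapsto\sub\Prod\Gamma_{\id}.
\]
The first factor is strong monoidal, and the second is lax monoidal because it is represented by the unit. The laxators are $\true$ and $(x,y)\mapsto\pi_1^*x\wedge\pi_2^*y$, which have left adjoints $!$ and $\pair{\pi_{1!},\pi_{2!}}$. A regular functor $H$ acts on objects and on subobjects, preserving the four operations. This defines $\prd(H)$ and makes $\prd$ a functor.

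By Lemma~\ref{lem.laws}, a morphism $F\colon P\to\prd(\cat R)$ is a function $F\colon\T\to\ob\cat R$ together with maps $F^\sharp\colon P(\Gamma)\to\sub\Prod\Gamma_F$ that preserve the four operations. We compare two such morphisms as one does in model theory.

\begin{definition}\label{def.hom}
A \emph{homomorphism} from $F$ to $G$ is a family of arrows $\alpha_t\colon Ft\to Gt$, for $t\in\T$, such that the induced arrow $\Prod\Gamma_F\to\Prod\Gamma_G$ carries $F^\sharp\varphi$ into $G^\sharp\varphi$ for all $\Gamma$ and all $\varphi\in P(\Gamma)$. These are the arrows of $\rgcalc(P,\prd(\cat R))$.
\end{definition}

\section{Models of a regular calculus}\label{sec.models}

An interpretation of $P$ becomes a functor once we choose an object to represent each subobject. In this section we describe these functors and construct one that detects entailment.

\subsection{The category of elements}

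\begin{definition}
The category $\El(P)$ has as objects the pairs $(\Gamma,\varphi)$ with $\varphi\in P(\Gamma)$. An arrow $(\Gamma,\varphi)\to(\Delta,\psi)$ is an arrow $f\colon\Gamma\to\Delta$ with $f_!\varphi\vdash\psi$, or equivalently $\varphi\vdash f^*\psi$. It is a \emph{cover} if $f_!\varphi=\psi$.
\end{definition}

\begin{lemma}\label{lem.covers}
The category $\El(P)$ has finite limits. Covers include the isomorphisms, are closed under composition, and are stable under pullback.
\end{lemma}
\begin{proof}
The object $(0,\true)$ is terminal. The pullback of $f\colon(\Gamma_1,\varphi_1)\to(\Delta,\psi)$ and $g\colon(\Gamma_2,\varphi_2)\to(\Delta,\psi)$ is $(\Gamma_1\times_\Delta\Gamma_2,\ p^*\varphi_1\wedge q^*\varphi_2)$, where $p$ and $q$ are the projections. If $f$ is a cover then so is $q$, because
\[
q_!(p^*\varphi_1\wedge q^*\varphi_2)=q_!p^*\varphi_1\wedge\varphi_2=g^*f_!\varphi_1\wedge\varphi_2=g^*\psi\wedge\varphi_2=\varphi_2.
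\]
The remaining claims follow from the functoriality of $f\mapsto f_!$.
\end{proof}

A morphism $F\colon P\to P'$ induces a functor $\El(F)\colon(\Gamma,\varphi)\mapsto(\overline F\Gamma,F^\sharp\varphi)$. By these formulas it preserves finite limits and covers.

\begin{definition}
A \emph{model} of $P$ in a regular category $\cat R$ is a functor $M\colon\El(P)\to\cat R$ that preserves finite limits and sends covers to regular epis. Models and natural transformations form the category $\Mod(P,\cat R)$. We abbreviate $M(\Gamma,\true)$ to $M\Gamma$, and write $\sem\varphi$ or $\sem\varphi_M$ for the subobject $M(\Gamma,\varphi)\rightarrowtail M\Gamma$. The model is \emph{conservative} if $\sem\varphi\leq\sem\psi$ implies $\varphi\vdash\psi$.
\end{definition}

\begin{lemma}\label{lem.models}
For each model $M$, the maps $t\mapsto M\pair t$ and $\varphi\mapsto\sem\varphi$ form a morphism $|M|\colon P\to\prd(\cat R)$. The functor $|-|\colon\Mod(P,\cat R)\to\rgcalc(P,\prd(\cat R))$, which sends a natural transformation to its components at the objects $(\pair t,\true)$, is fully faithful and surjective on objects.
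\end{lemma}
\begin{proof}
The functor $\Gamma\mapsto(\Gamma,\true)$ preserves finite limits, and it sends regular epis to covers by \eqref{eq.bc}. So $\Gamma\mapsto M\Gamma$ is regular, and Lemma~\ref{lem.contexts} identifies it with $\Prod-_F$, where $Ft=M\pair t$. The map $\sem-$ preserves $\true$ by definition, and it preserves $\wedge$ and $f^*$ because these are pullbacks in $\El(P)$. It preserves $f_!$ because $(\Gamma,\varphi)\to(\Delta,f_!\varphi)\to(\Delta,\true)$ is a cover followed by a mono.

Conversely, given a morphism $F$, choose an object $M(\Gamma,\varphi)$ representing each subobject $F^\sharp\varphi$, taking $M\pair t=Ft$. Let $Mf$ be the restriction of $\Prod f_F$. Then $M$ preserves the limits described in Lemma~\ref{lem.covers}, since $F^\sharp$ preserves $\true$, $\wedge$, and $f^*$. It sends covers to regular epis, since $F^\sharp$ preserves $f_!$. So $M$ is a model, and $|M|=F$.

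Finally, a natural transformation $M\Rightarrow N$ commutes with the coordinates, which are jointly monic. So its component at $(\Gamma,\varphi)$ is the restriction of the arrow $M\Gamma\to N\Gamma$ induced by its components $\alpha_t\colon M\pair t\to N\pair t$. For an arbitrary family $\alpha_t$, these restrictions exist exactly when $\alpha$ is a homomorphism, and they are then natural.
\end{proof}

Directly from the definition, for a morphism $F$ into $P$ and a regular functor $H$ out of $\cat R$,
\begin{equation}\label{eq.natural}
|\El(F)\cp M\cp H|=F\cp|M|\cp\prd(H).
\end{equation}

\subsection{Every regular calculus has a conservative model}

To build a model, we start from a generic element of a predicate and repeatedly adjoin witnesses for its existential consequences.

\begin{proposition}\label{prop.complete}
Every regular calculus has a conservative model in a small regular category.
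\end{proposition}
\begin{proof}
Put $\cat C=\El(P)$ and fix an object $c$. By a \emph{system} we mean a functor $X\colon I^{\mathrm{op}}\to\cat C/c$, where $I$ is a nonempty directed poset and each $X_i\to c$ is a cover.

Given a system $X$, let $I^+$ be the set of pairs $(i,A)$, where $i\in I$ and $A$ is a finite set of pairs $(j,e)$ with $j\leq i$ and $e$ a cover with codomain $X_j$. Ordered componentwise, $I^+$ is directed, and it contains $I$ as the pairs $(i,\varnothing)$. For each $(j,e)\in A$, pull $e$ back along $X_i\to X_j$. Let $X^+_{(i,A)}$ be the fiber product of the results over $X_i$, with $X^+_{(i,\varnothing)}=X_i$. The projections make $X^+$ a functor, and $X^+_{(i,A)}\to X_i$ is a cover by Lemma~\ref{lem.covers}. So $X^+$ is a system extending $X$. Each cover $e$ of $X_j$ occurs in it, up to isomorphism, as $X^+_{(j,\{(j,e)\})}\to X_j$.

Start from the system consisting of $\id_c$ alone, apply this step countably many times, and take the union. We obtain a system $X$ with the following property:
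\begin{equation}\label{eq.split}
\text{for each cover $e$ of $X_j$, there is $i\geq j$ such that $X_i\to X_j$ factors through $e$.}
\end{equation}
Define
\[
M_c\coloneqq\operatorname*{colim}_{i\in I}\ \cat C(X_i,-)\colon\cat C\to\smset.
\]
This functor preserves finite limits, since they commute with directed colimits of sets. It sends each cover $d'\to d$ to a surjection: given $X_j\to d$, apply \eqref{eq.split} to the pullback of the cover to $X_j$. Hence the $M_c$ together form a model $M$ in $\smset^{\ob\cat C}$.

Suppose $\sem\varphi\leq\sem\psi$, and put $c=(\Gamma,\varphi)$. Then $M_c$ inverts the arrow $f\colon(\Gamma,\varphi\wedge\psi)\to c$. The arrows $X_i\to c$ all represent one element of $M_c(c)$, and this element lifts along $f$. So one of these covers, say $g\colon(\Delta,\chi)\to c$, factors through $f$. Therefore $\varphi=g_!\chi\vdash\varphi\wedge\psi$, and $M$ is conservative. To make the target small, replace it by a small full subcategory that contains the values of $M$ and is closed under finite limits and images.
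\end{proof}

\section{Internal functions are definable arrows}\label{sec.syn}

We now recall the syntactic category and read off its structure from a conservative model.

\begin{definition}\label{def.syn}
Let $c=(\Gamma,\varphi)$ and $d=(\Delta,\psi)$. An \emph{internal relation} from $c$ to $d$ is a predicate $\theta\in P(\Gamma\oplus\Delta)$ with $\theta\vdash\pi_1^*\varphi\wedge\pi_2^*\psi$. Composites, transposes, and the \emph{graph} of an arrow $f\colon c\to d$ of $\El(P)$ are the predicates
\begin{equation}\label{eq.ops}
\theta\cp\xi\coloneqq\pi_{13!}(\pi_{12}^*\theta\wedge\pi_{23}^*\xi),
\qquad
\theta\tp\coloneqq\pair{\pi_2,\pi_1}_!\,\theta,
\qquad
Jf\coloneqq\pair{\id,f}_!\,\varphi.
\end{equation}
The identity on $c$ is $J(\id_c)=\delta_!\varphi$. An internal relation $\theta$ is an \emph{internal function} if $\id\vdash\theta\cp\xi$ and $\xi\cp\theta\vdash\id$ for some internal relation $\xi$ from $d$ to $c$. The \emph{syntactic category} $\syn(P)$ has the objects of $\El(P)$, and its arrows are the internal functions.
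\end{definition}

This is the definition in \cite[Sections 6 and 7]{FS18}, with the laxator rewritten using Lemma~\ref{lem.laws}. We have not yet shown that it gives a category; that is part of the next theorem.

\begin{theorem}\label{thm.syn}
For every regular calculus $P$, the category $\syn(P)$ is well defined and regular, and the identity-on-objects functor $J\colon\El(P)\to\syn(P)$ is a model. For every regular category $\cat R$, precomposition with $J$ is an isomorphism of categories
\[
\rgcat(\syn(P),\cat R)\cong\Mod(P,\cat R).
\]
\end{theorem}

The proof comes after one proposition. Given a model $M$, we regard a relation from $Mc$ to $Md$ as a subobject of $M\Gamma\times M\Delta=M(\Gamma\oplus\Delta)$ that lies inside $Mc\times Md$. An arrow $Mc\to Md$ is \emph{definable} if its graph is $\sem\theta$ for some $\theta\in P(\Gamma\oplus\Delta)$.

\begin{proposition}\label{prop.definable}
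Let $M$ be a conservative model of $P$ in $\cat E$. Then $\theta\mapsto\sem\theta$ is a bijection from internal functions $c\to d$ to definable arrows $Mc\to Md$. Moreover, $\syn(P)$ is a regular category, and these bijections form a regular functor $\widehat M\colon\syn(P)\to\cat E$ with $J\cp\widehat M=M$. This functor reflects isomorphisms, finite limits, and regular epis.
\end{proposition}
\begin{proof}
\emph{The category.} A pullback over $Md$ is also a pullback over $M\Delta$, since $Md\to M\Delta$ is monic. So the formulas \eqref{eq.ops}, read in $\cat E$, compute composites of relations, transposes, and the graph of $Mf$. As $\sem-$ preserves the four operations,
\begin{equation}\label{eq.sound}
\sem{\theta\cp\xi}=\sem\theta\cp\sem\xi,\qquad\sem{\theta\tp}=\sem\theta\tp,\qquad\sem{Jf}=Mf.
\end{equation}
Since $\sem-$ reflects order, it is injective, and $\theta$ is an internal relation exactly when $\sem\theta\leq Mc\times Md$. If $\theta$ is an internal function, then $\sem\theta$ is a left adjoint, hence an arrow by Lemma~\ref{lem.graphs}. Conversely, if $\sem\theta$ is an arrow $Mc\to Md$, then $\sem\theta\dashv\sem{\theta\tp}$, and so $\theta$ is an internal function. This gives the bijection.

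By \eqref{eq.sound}, definable arrows are closed under composition and include every $Mf$. Hence $\syn(P)$ is a category, $J$ is a functor, and $\widehat M$ is a faithful functor with $J\cp\widehat M=M$. By faithfulness, to transfer a universal property from $\cat E$ to $\syn(P)$ we need only check that the induced arrows are definable.

\emph{Finite limits.} The object $(0,\true)$ is terminal, because the unique arrow $Mc\to M0$ is $M(!)$. Given internal functions $\theta_i\colon c_i\to d$ for $i=1,2$, where $c_i$ has context $\Gamma_i$, put
\[
b\coloneqq(\Gamma_1\oplus\Gamma_2,\ \theta_1\cp\theta_2\tp).
\]
By \eqref{eq.rel} and \eqref{eq.sound}, $Mb$ is the pullback of $\sem{\theta_1}$ and $\sem{\theta_2}$, with the definable projections $M\pi_i$. A cone of internal functions $\xi_i\colon z\to c_i$ induces an arrow $Mz\to Mb$ whose graph is $\sem{\pi_{12}^*\xi_1\wedge\pi_{13}^*\xi_2}$. So $\syn(P)$ has finite limits and $\widehat M$ preserves them. The inverse of a definable isomorphism is its transpose, which is definable. Thus $\widehat M$ reflects isomorphisms, and hence finite limits.

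\emph{Images.} Call an internal function $e$ \emph{surjective} if $\sem e$ is a regular epi. Such an $e$ is the coequalizer of its kernel pair. Indeed, if $k$ coequalizes that pair, then $\sem k=\sem e\cp h$ for a unique arrow $h$, and $h=\sem{e\tp\cp k}$ by \eqref{eq.rel}.

Given any internal function $\theta\colon c\to d$, put $d'\coloneqq(\Delta,\pi_{2!}\theta)$, so that $Md'$ is the image of $\sem\theta$. Both factors $Mc\to Md'\to Md$ are definable: the first has graph $\sem\theta$, and the second comes from the arrow $d'\to d$ of $\El(P)$. So $\theta=e\cp m$ with $e$ surjective and $m$ monic. Then $\theta$ and $e$ have the same kernel pair, and $e$ is its coequalizer. If $\theta$ is a regular epi, it too is a coequalizer of this pair, so $m$ is invertible. Thus the regular epis are exactly the surjective internal functions. They are stable under pullback because $\widehat M$ preserves pullbacks.
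\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.syn}]
Proposition~\ref{prop.complete} provides a conservative model $M_0$ in some $\cat E$. By Proposition~\ref{prop.definable}, $\syn(P)$ is a regular category. The functor $J$ is a model because $J\cp\widehat M_0=M_0$ is one and $\widehat M_0$ reflects finite limits and regular epis.

Now let $M$ be any model in $\cat R$. Then $\pair{M,M_0}$ is a conservative model in $\cat R\times\cat E$. Apply Proposition~\ref{prop.definable} to it and project to $\cat R$. This gives a regular functor $\widehat M\colon\theta\mapsto\sem\theta_M$ with $J\cp\widehat M=M$.

Finally, let $\theta\colon c\to d$ be an internal function, and let $p$ and $q$ be the projections from $(\Gamma\oplus\Delta,\theta)$ to $c$ and $d$ in $\El(P)$. Then $M_0p$ and $M_0q$ are the legs of the graph of $\widehat M_0\theta$. Since $\widehat M_0$ is faithful and reflects isomorphisms, $Jp$ is invertible and
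\begin{equation}\label{eq.fraction}
\theta=(Jp)^{-1}\cp Jq.
\end{equation}
So a functor out of $\syn(P)$ is determined by its composite with $J$, and a family of arrows between two such functors is natural as soon as it is natural for all $Jf$.
\end{proof}

\section{Regular categories are essentially reflective in regular calculi}\label{sec.main}

It remains to combine Lemma~\ref{lem.models} with Theorem~\ref{thm.syn}, and to explain the sense in which the result is an adjunction.

\subsection{Proof of the main theorem}

For a morphism $F\colon P\to P'$, let $\syn(F)$ be the unique regular functor with
\[
J\cp\syn(F)=\El(F)\cp J'.
\]
Uniqueness makes $\syn$ a functor. The maps $F^\sharp$ preserve the four operations, and hence internal functions. Applying \eqref{eq.fraction} to $\theta$ and to $F^\sharp\theta$ shows that $\syn(F)$ acts by $(\Gamma,\varphi)\mapsto(\overline F\Gamma,F^\sharp\varphi)$ and $\theta\mapsto F^\sharp\theta$. So this is the functor of \cite[Section 8.1]{FS18}.

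\begin{proof}[Proof of Theorem~\ref{thm.main}]
Put $\eta_P\coloneqq|J|$. This is natural in $P$ by \eqref{eq.natural}.

(b) By \eqref{eq.natural} we have $\Phi(H)=|J\cp H|$, and $\Phi$ acts on natural transformations by the same formula. So $\Phi$ is the isomorphism of Theorem~\ref{thm.syn} followed by the surjective equivalence of Lemma~\ref{lem.models}.

(c) If $\Phi(\epsilon)=\id$, then the model $M=J\cp\epsilon$ satisfies $M\pair r=r$ and $\sem\varphi=\varphi$. So it is conservative and every arrow $Mc\to Md$ is definable. By Proposition~\ref{prop.definable}, $\epsilon=\widehat M$ is fully faithful. It is also surjective on objects.

(a) The morphism $\prd(H)$ records the action of $H$ on objects and on graphs of arrows, so $\prd$ is faithful. For fullness, (c) gives an equivalence $s\colon\cat R\to\syn(\prd(\cat R))$ with $s(r)=(\pair r,\true)$ and $s\cp\epsilon=\id$. It also gives an isomorphism $\epsilon\cp s\cong\id$ that $\epsilon$ sends to the identity, and which is therefore the identity at each $s(r)$. Given $G\colon\prd(\cat R)\to\prd(\cat R')$, write $G=\Phi(K)$ and put $H\coloneqq s\cp K$. Applying $\Phi$ to $\epsilon\cp H\cong K$ yields an invertible homomorphism from $\prd(H)$ to $G$ whose components are identities. By Definition~\ref{def.hom}, this says that $\prd(H)=G$.
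\end{proof}

\subsection{The adjunction is 2-dimensional}

To phrase (b) as a biadjunction, we need 2-cells between arbitrary morphisms $F,G\colon P\to P'$. We take them to be the homomorphisms from $F\cp\eta_{P'}$ to $G\cp\eta_{P'}$. By (b), these are the same as natural transformations $\syn(F)\Rightarrow\syn(G)$, so $\rgcalc$ becomes a 2-category and $\syn$ a 2-functor. When $P'=\prd(\cat R)$ we have $\Phi(\syn(F)\cp\epsilon)=F$. So in that case, applying the equivalence $\epsilon$ to components identifies these 2-cells with the homomorphisms of Definition~\ref{def.hom}.

\begin{corollary}\label{cor.biadj}
The 2-functor $\syn$ is left biadjoint to $\prd$. After identifying isomorphic morphisms in $\rgcalc$ and in $\rgcat$, we obtain an ordinary adjunction $\syn\dashv\prd$ whose right adjoint is fully faithful.
\end{corollary}
\begin{proof}
Precomposing a 2-cell $\alpha$ with a morphism $F$ gives the components $\alpha_{Ft}$. Postcomposing it with $\Phi(H)$ gives the homomorphism with components $H(\alpha_t)$, because $H\theta=\sem\theta_{J\cp H}$ by the proof of Theorem~\ref{thm.syn}. In particular, postcomposing a homomorphism with $\prd(H)=\Phi(\epsilon\cp H)$ applies $H$ to its components. These formulas show that $\prd(\beta)\coloneqq(\beta_r)_r$ makes $\prd$ a 2-functor, and that the equivalence $\Phi$ is 2-natural in both variables. On isomorphism classes $\Phi$ becomes a natural bijection, and the counit becomes invertible by (c).
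\end{proof}

The passage to isomorphism classes cannot be avoided.

\begin{proposition}\label{prop.strict}
As a functor between 1-categories, $\prd\colon\rgcat\to\rgcalc$ has no left adjoint.
\end{proposition}
\begin{proof}
The calculus with no types and with $P(0)=\{\true\}$ is initial in $\rgcalc$. A left adjoint would send it to an initial object of $\rgcat$. But there is none. The category with two uniquely isomorphic objects is regular, and every regular category has two distinct constant functors to it, both of which are regular.
\end{proof}

\end{document}
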